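\documentclass{article}
\usepackage{amssymb,amsmath,amsthm,fullpage}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Fbar}{\overline{\mathbb{F}}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dens}{\operatorname{dens}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\wt}{\operatorname{wt}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{fact}{Fact}
\newtheorem{ques}{Question}
\newtheorem{definition}{Definition}

\title{Every algebraic noise model can be list decoded\\ up to capacity in polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a single family of codes can be list decoded up to capacity, in polynomial time, against every adversary whose effect on a symbol is described by polynomial equations of bounded degree.

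More precisely, let the alphabet be $\F_q^s$, where $q$ is a fixed square of large enough characteristic. Suppose that the cost of turning one symbol into another is given by any fixed first-order formulas, and that the adversary may spread its budget over the symbols as it likes. Our code of rate $R$ decodes, with constant list size, whenever at most $q^{(1-R-\eps)ns}$ strings are consistent with the received word. This matches the volume bound, and the code does not depend on the noise model. Hamming weight, matrix rank and tensor rank are special cases. We also show that ordinary multiplicity codes in large characteristic have the same universality, with running time and list size polynomial in the alphabet size, uniformly in $s$.

The proof builds on the hidden-derivative interpolation of Brakensiek, Chen, Putterman, Zhang and Zheng for Reed--Solomon codes. We show that, for a large constant $K$ of our choice, a variety of codimension $c$ and degree $\Delta$ is as useful to the decoder as $c-\log_K\Delta$ correct field elements. The method needs a large characteristic, and it does not solve the capacity problem for binary codes.
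\end{abstract}

\section{Introduction}

In list decoding~\cite{Eli57,Woz58}, the decoder receives a corrupted word and must output every codeword that could have produced it. Call the set of all strings that could have produced it the \emph{ball} around that word. Suppose that the alphabet is $\Sigma$ and that every ball has $|\Sigma|^{(1-R^*)n}$ elements. Then a random code of rate $R^*-\eps$ has lists of size $O(1/\eps)$, while every code of rate $R^*+\eps$ has some list of exponential size. The number $R^*$ is the \emph{list decoding capacity}. Two things stand out in this statement.
\begin{enumerate}
\item It makes no assumption on the noise. Only the size of the ball matters.
\item It comes with no efficient algorithm, and random codes have no structure from which to build one.
\end{enumerate}
Much of the subject is an effort to gain structure and algorithms while keeping as much generality as possible. Rudra and Wootters~\cite{RW14} obtained generality on the side of the code. They showed that random puncturings of any linear code of nearly optimal distance come within logarithmic factors of capacity for high Hamming noise. This paper looks for generality on the side of the noise, together with an efficient decoder.

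\paragraph{Structured codes for Hamming errors.}
Reed--Solomon codes can be decoded efficiently up to the Johnson bound~\cite{GS99}, and \cite{RW14} gave the first proof that some of them have small lists beyond it. Random Reed--Solomon codes are now known to achieve capacity~\cite{BGM23,GZ23,AGL24}. Efficient decoding up to capacity was first obtained for variants, namely folded Reed--Solomon codes~\cite{PV05,GR08} and multiplicity codes~\cite{GW13,Kop15}. In 2026, Brakensiek, Chen, Putterman, Zhang and Zheng~\cite{BCP26} obtained it for Reed--Solomon codes themselves over prime fields, with any evaluation points; see also~\cite{Jer26,HKS26}. Their algorithm interpolates a differential equation in derivatives of the message that were never transmitted. Subsequent work gives explicit Reed--Solomon codes with optimal list size~\cite{YZ26} and explicit algebraic-geometry codes that achieve capacity~\cite{AG26}.

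\paragraph{Other kinds of noise.}
In the Hamming metric a symbol is either right or useless. For most other kinds of noise, a corrupted symbol still carries partial information, and the adversary decides how much. Suppose for instance that each symbol is a small tensor, and that the adversary pays for the rank of the error it adds. It may destroy a few symbols, or it may disturb all of them a little. In the second case every symbol has a list of candidates whose size is a power of $|\Sigma|$, and this list is contained in no proper affine subspace.

The general tool for such noise is concatenation with an inner code found by exhaustive search. An inner code commits its redundancy before the adversary divides its budget, so some of that redundancy is wasted. Multilevel concatenation reduces the waste and leads to bounds of Blokh--Zyablov type~\cite{GR09}, which are still below capacity. The same difficulty is at the heart of the capacity problem for binary codes. There, decoding up to capacity is known only in subexponential time~\cite{Sil26}. This leads to our main question.

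\begin{ques}\label{q:general}
Is there a general condition on the noise under which capacity can be achieved in polynomial time, over an alphabet that does not grow with the block length?
\end{ques}

A random code is chosen without looking at the noise model, and one may hope for the same from a classical algebraic code. For \emph{linear} side information something of this kind is known. Multiplicity codes yield subspace designs~\cite{GK16}, and if each symbol is confined to a known affine subspace then Gaussian elimination decodes.

\begin{ques}\label{q:mult}
Does some classical family of codes achieve capacity, efficiently, for a broad class of nonlinear noise models at once?
\end{ques}

\paragraph{Our Results.}
We answer both questions positively. The condition is that the noise be \emph{algebraic}. The alphabet is $\F_q^s$, and each set of candidates for a symbol lies in an algebraic set of bounded degree and of some dimension $r$, and has $\Omega(q^r)$ elements. By a theorem of Chatzidakis, van den Dries and Macintyre~\cite{CDM92}, this covers every noise model that can be written down with first-order formulas over the field.

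For Question~\ref{q:general}, let $q$ be a fixed square of large enough characteristic. We construct codes of rate $R$ such that every algebraic ball of size at most
\[ q^{(1-R-\eps)ns} \]
contains $O(1)$ codewords, and these can be found in polynomial time (Corollary~\ref{cor:fixed}). The construction is a zero-error randomized algorithm that runs in expected polynomial time. Encoding and decoding are deterministic.

For Question~\ref{q:mult}, we show that multiplicity codes with arbitrary evaluation points work, if the characteristic is at least the message length. Here $s$ may grow and the varieties may have degree $2^{O(s)}$. The running time is a fixed polynomial in the alphabet size (Corollary~\ref{cor:mult}).

Both results follow from one interpolation theorem, whose case $s=1$ on the line is the capacity theorem for Reed--Solomon codes. To our knowledge, no general class of nonlinear noise models of this kind was known to be decodable up to capacity in polynomial time.

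Two larger problems are not settled here. We do not achieve capacity in polynomial time for binary codes. We also do not decide whether every Reed--Solomon code has constant list size up to capacity when the characteristic is much larger than the length. Finally, our constants are very large.

\paragraph{Relationship to impossibility results.}
Alrabiah, Goyal and Guruswami~\cite{AGG26} show that full-length Reed--Solomon codes can have superpolynomial lists near the Johnson radius in small characteristic. They also show that over prime fields the lists can be polynomially large at a constant gap from capacity. So our result for multiplicity codes needs some condition on the characteristic, and its list size cannot be constant. The constant list size of Corollary~\ref{cor:fixed} is obtained by passing to a nonlinear subcode. Some of the cost functions that we allow, such as tensor rank, are NP-hard to compute~\cite{Has90}. This is no obstacle, because the decoder may spend time polynomial in $q^s$.

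\subsection{Approach and Organization}
We interpolate one differential equation that is satisfied by every message in the ball, and then we solve it. Section~\ref{sec:prelim} sets up the definitions and Section~\ref{sec:overview} explains the argument. Section~\ref{sec:main} states the main theorems and their consequences. Section~\ref{sec:redux} reduces the main theorems to an interpolation theorem, which is proved in Section~\ref{sec:interp}. Section~\ref{sec:concl} lists open problems. The appendices contain the proofs of the corollaries and the results that we quote.

\section{Preliminaries}\label{sec:prelim}

A code is a set $\cC\subseteq(\F_q^s)^n$, and its \textbf{rate} is $\log_q|\cC|/(ns)$. Algebraic sets are subsets of $\Fbar_q^{\,s}$, and a \textbf{variety} is an irreducible algebraic set. The degree of an algebraic set is the sum of the degrees of its components.

A nonempty set $S\subseteq\F_q^s$ is \textbf{$C$-algebraic} if there is an integer $r$ such that $|S|\ge q^r/C$ and $S$ lies in an algebraic set of dimension at most $r$ and degree at most $C$.

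A \textbf{ball of complexity $C$} is given by the following data. For each position $i\in[n]$ there are at most $C$ sets $S_{i,1},S_{i,2},\ldots$, each $C$-algebraic and given as a list of its elements. Each set $S_{i,l}$ has an integer cost $\kappa_{i,l}$, and there is a budget $\Gamma$. The ball is
\[ \cB=\bigcup_{\kappa_{1,l_1}+\cdots+\kappa_{n,l_n}\le\Gamma} S_{1,l_1}\times\cdots\times S_{n,l_n}. \]
One should think of $S_{i,l}$ as the set of symbols that the adversary could have turned into the $i$th received symbol at cost $\kappa_{i,l}$. Membership in $\cB$ is tested by taking the cheapest admissible set in each position.

Our codes are built from derivatives of functions on curves; see~\cite{Sti09} for background. Let $\cF$ be a function field of genus $g$ with constant field $\F_q$ of characteristic $p$. Fix $X\in\cF$ such that $\cF/\F_q(X)$ is separable of degree $N$ and the only pole of $X$ is a rational place $P_\infty$. Let $P_1,\ldots,P_n$ be further distinct rational places, unramified over $\F_q(X)$. For $j<p$ write $f^{(j)}=\frac1{j!}(d/dX)^jf$. The function $T=X-X(P_i)$ is a uniformizer at $P_i$, and $f^{(j)}$ expands there as the $j$th Hasse derivative of the power series of $f$. For $f$ regular at $P_i$, put
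\[ J_if=\big(f^{(0)}(P_i),\ldots,f^{(s-1)}(P_i)\big)\in\F_q^s . \]
A message $f\in\cL((k-1)P_\infty)$, where $k\le ns$, is encoded as $(J_1f,\ldots,J_nf)$. This map is injective, because a nonzero message has fewer than $ns$ zeros. When $\cF=\F_q(X)$, the messages are the polynomials of degree less than $k$, we may use Hasse derivatives of every order, and we obtain the \textbf{multiplicity code} of order $s$ and rate $k/(ns)$.

Differentiation creates poles. Let $E$ be the sum of $\max\{0,1+v_P(dX)\}\,P$ over $P_\infty$ and the zeros $P$ of $dX$. We have $v_P(df/dX)\ge v_P(f)-1-v_P(dX)$ at every place, and $d/dX$ preserves regularity where $v_P(dX)=0$. Hence
\begin{equation}\label{eq:poles}
f\in\cL((k-1)P_\infty)\quad\Longrightarrow\quad f^{(j)}\in\cL((k-1)P_\infty+jE).
\end{equation}
The zero divisor of $dX$ is at most the different of $\cF/\F_q(X)$, which has degree $2g-2+2N$. Therefore
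\begin{equation}\label{eq:degE}
\deg E\le4(g+N).
\end{equation}
For $\cF=\F_q(X)$ we have $E=0$.

\subsection{Notation}
For a vector $\mu=(\mu_j)$ of exponents, indexed by orders of derivatives, we write
\[ |\mu|=\sum_j\mu_j,\qquad \|\mu\|=\sum_j j\mu_j,\qquad Y^\mu=\prod_jY_j^{\mu_j}. \]
For a polynomial $Q\in\cF[Y_0,Y_1,\ldots]$ we write $Q(f)$ for $Q(f^{(0)},f^{(1)},\ldots)$. A polynomial \textbf{vanishes to order $u$} at a point if its expansion at that point has no terms of total degree less than $u$.

\section{Technical overview}\label{sec:overview}

We describe the argument on the line. We look for a polynomial $Q$ of degree about $m$ in the variables $Y_j$, so that $Q(f)$ has degree about $mk$. Suppose that $J_if$ lies in a variety $V_i$ of codimension $c_i$. We would like this to force $Q(f)$ to vanish to order about $mc_i$ at $P_i$. Then $\sum_ic_i>k$ would imply $Q(f)=0$, and this is the volume bound.

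If $Q$ involves only the transmitted derivatives, then the number of linear conditions grows with the degree of $V_i$, and in general there are too many of them. Following~\cite{BCP26}, we let $Q$ involve $d=Ks$ derivatives. By Taylor's formula, the constant vector $J_if$ can be recovered from the series $f^{(0)},\ldots,f^{(d-1)}$ up to an error $O(T^{d-s})$. A polynomial that vanishes on $V_i$ therefore gives about $d$ zeros of $Q(f)$ instead of one. So it is enough for $Q$ to vanish along $V_i$ to order about $m/K$.

The proof compares two effects, both exponential in the codimension.
\begin{itemize}
\item \emph{The gain.} Among polynomials of degree $\Theta(m)$ in $s$ variables, vanishing to order $m/K$ along $V$ takes up only about a $\deg(V)K^{-\codim V}$ fraction of the dimensions. This is the density that $V$ would have if the field had $K$ elements.
\item \emph{The loss.} Taylor's formula introduces extra monomials in the hidden derivatives. If we ask for vanishing order $mc$, their number grows by a factor of about $\exp(c\sum_{j=s}^{d-1}1/j)\approx K^c$.
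\end{itemize}
The two effects cancel for every value of $c$ simultaneously. This is the reason that the adversary gains nothing by spreading its budget unevenly. We give up a small amount $\theta s$ of codimension in each position, which leaves a spare factor $K^{\theta s}$. That factor pays for all the constants of the form $2^{O(s)}$. Assigning vanishing orders according to weights goes back to Koetter and Vardy~\cite{KV03}.

On a curve, the $j$th derivative has $O(j(g+N))$ additional poles. Since $K$ is a constant, this is negligible on the Garcia--Stichtenoth tower over a large enough fixed field.

It remains to solve $Q(f)=0$. On the line we use Kopparty's power series method~\cite{Kop15}. Over a fixed field the equation can have exponentially many solutions, because $p$th powers have derivative zero. However, for $D\gg d$ the first $D$ derivatives of the solutions lie on a bounded number of varieties of dimension less than $d$. As in~\cite{PV05,GP08}, we reduce these relations modulo a place of large degree. We choose the messages from a variety-evasive set of Dvir, Koll\'ar and Lovett~\cite{DKL14}, and then only a bounded number of solutions remain.

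\section{Main theorem}\label{sec:main}

We first define the measure of size that our decoder responds to.

\begin{definition}
For an integer $K\ge2$, the \textbf{$K$-density} of a set $S\subseteq\F_q^s$ is
\[ \dens_K(S)=\min\sum_V\deg(V)\,K^{-\codim V}, \]
where the minimum is over finite families of varieties $V$ that cover $S$. A function $w:\F_q^s\to[0,s]$ is \textbf{$K$-admissible} if
\[ \dens_K\big(\{x:w(x)\ge c\}\big)\le K^{-c}\qquad\text{for all }c\in(0,s]. \]
\end{definition}

For example, we may give weight $c-\log_K\Delta$, if this is positive, to the points of a variety of codimension $c$ and degree $\Delta$, and weight $0$ to all other points. The decoder is given only the weights. It does not need to know the varieties.

For $\eps\in(0,1)$, put
\begin{equation}\label{eq:K0}
\theta(\eps)=\frac1{\lceil10/\eps\rceil},\qquad K_0(\eps)=\big(17/\theta(\eps)^4\big)^{1/\theta(\eps)}=(2/\eps)^{O(1/\eps)}.
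\end{equation}

\begin{theorem}[Fixed fields]\label{thm:fixed}
Let $s\ge1$, let $R,\eps>0$ with $R+\eps\le1$, and let $K\ge K_0(\eps/2)$ be an integer. There is $p_0$ such that the following holds for every fixed $q=\ell^2$ of characteristic $p\ge p_0$. There is a constant $L$, and for all large $n$ of the form $(\ell-1)\ell^t$ there is a code $\cC\subseteq(\F_q^s)^n$ of rate at least $R$, such that for all $K$-admissible $w_1,\ldots,w_n$ at most $L$ codewords $x\in\cC$ satisfy
\[ \sum_{i=1}^nw_i(x_i)\ge(R+\eps)ns. \]
The code is constructed by a zero-error algorithm in expected time polynomial in $n$. After that, encoding and finding these codewords take deterministic time polynomial in $n$.
\end{theorem}

\begin{theorem}[Multiplicity codes]\label{thm:mult}
Let $\eps\in(0,1)$ and let $K\ge K_0(\eps)$ be an integer. Consider a multiplicity code of any order $s$, with any $n$ distinct evaluation points in $\F_q$, where $k\le ns$ and $\F_q$ has characteristic $p\ge k$. For all $K$-admissible $w_1,\ldots,w_n$, the polynomials $f$ of degree less than $k$ with
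\[ \sum_{i=1}^nw_i(J_if)\ge k+\eps ns \]
number at most $q^{O(K^3s)}$, and they can be found deterministically in time $q^{O(K^3s)}$.
\end{theorem}

\subsection{Consequences of Theorems \ref{thm:fixed} and \ref{thm:mult}: decoding up to the volume bound}

Our first corollary mentions neither dimensions nor weights in its decoding condition. It asks only that the ball be small.

\begin{cor}[Fixed alphabet]\label{cor:fixed}
Let $s,C\ge1$ and let $R,\eps>0$ with $R+\eps\le1$. There is $p_0$ such that for every fixed square $q$ of characteristic at least $p_0$, there are a constant $L$ and an infinite family of codes $\cC\subseteq(\F_q^s)^n$ of rate at least $R$ with the following property. Every ball $\cB$ of complexity $C$ with
\[ |\cB|\le q^{(1-R-\eps)ns} \]
contains at most $L$ codewords. Construction, encoding and the computation of $\cC\cap\cB$ are efficient in the sense of Theorem~\ref{thm:fixed}.
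\end{cor}

The second corollary lets $s$ grow. Say that a cost function $\wt:\F_q^s\to\{0,\ldots,s\}$ is \textbf{$\delta$-dimensional} if, for every $j$, the set $\{z:\wt(z)\le j\}$ lies in an algebraic set of dimension at most $j$ and degree at most $\delta^s$.

\begin{cor}[Growing alphabet]\label{cor:mult}
Let $\delta\ge2$ and $\eps\in(0,1)$. Consider a multiplicity code as in Theorem~\ref{thm:mult}, of rate $R$, and let $\wt$ be $\delta$-dimensional. Given $y\in(\F_q^s)^n$, all messages $f$ with
\[ \sum_{i=1}^n\wt(y_i-J_if)\le(1-R-\eps)ns \]
can be found in time $(q^s)^{c}$, where $c=(\delta/\eps)^{O(1/\eps)}$ does not depend on $s$, $n$ or $q$.
\end{cor}

Both corollaries follow by choosing the weights, which we do in Appendix~\ref{app:cors}.

\subsection{Every definable channel is decodable up to capacity}

Fix first-order formulas $\varphi_1(x,y),\ldots,\varphi_a(x,y)$ in the language of rings, and costs $\kappa_1,\ldots,\kappa_a$. The adversary may replace the symbol $x$ by $y$ at cost $\kappa_l$ whenever $\varphi_l(x,y)$ holds, subject to a total budget. By Fact~\ref{fact:cdm} in Appendix~\ref{app:facts}, the strings consistent with a received word form a ball whose complexity depends only on the formulas. So Corollary~\ref{cor:fixed} applies to this channel, for every budget and with the same code.

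The formulas may say, for instance, that the error has small tensor rank, or that it is a sum of $j$ points of a given curve, or that it is a polynomial with a prescribed factorization pattern. The noise need not be additive. When it is additive, the following standard observation shows that the rate is optimal up to $\eps$.

\begin{proposition}\label{prop:converse}
For every $\cB\subseteq(\F_q^s)^n$ and every code of rate $R$, some translate of $\cB$ contains at least $|\cB|\,q^{-(1-R)ns}$ codewords.
\end{proposition}
\begin{proof}
This is the expected number of codewords in a uniformly random translate.
\end{proof}

\subsection{Near-optimal bounds for multiplicity codes}

The closure of the image of a polynomial map of degree at most $\delta$ in $j$ variables has dimension at most $j$ and degree at most $\delta^j$. So in Corollary~\ref{cor:mult}, an error that is generated from $j$ parameters by a map of bounded degree costs $j$ field elements of redundancy. Here are three cost functions, all handled by the same code.
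\begin{itemize}
\item The number of nonzero coordinates is $2$-dimensional. So the adversary may corrupt any $1-R-\eps$ fraction of the $ns$ individual derivatives, even if every symbol is hit.
\item View a symbol as an $a\times b$ matrix, and give a matrix of rank $r$ the cost $r(a+b-r)$. This is $2$-dimensional. There are at least $q^{r(a+b-r)}/4$ such matrices, so by Proposition~\ref{prop:converse} this is essentially the least possible price.
\item View a symbol as an $a\times a\times a$ tensor, and give a tensor of rank $r$ the cost $\min\{a^3,(3a-2)r\}$. This is $3$-dimensional. So errors of average rank $r$ can be list decoded at rate $1-(3a-2)r/a^3-\eps$.
\end{itemize}
The list size in Corollary~\ref{cor:mult} has to be a power of the alphabet size. Indeed, in the first example with $k\ge s$, the list around $y=0$ contains all polynomials of degree less than $\lfloor(1-R-\eps)s\rfloor$.

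\section{Proof of Theorems \ref{thm:fixed} and \ref{thm:mult}: reduction to a differential equation}\label{sec:redux}

Both theorems rest on the following statement, which is proved in Section~\ref{sec:interp}.

\begin{theorem}\label{thm:interp}
Let $\eps\in(0,1)$, let $K\ge K_0(\eps)$ be an integer, and put $d=Ks$. In the setting of Section~\ref{sec:prelim}, suppose that
\[ p>d,\qquad 1\le k\le ns,\qquad g\le n,\qquad \deg E\le\frac{\theta(\eps)\,n}{2K}. \]
Let $w_1,\ldots,w_n$ be $K$-admissible. Then there is a nonzero $Q\in\cF[Y_0,\ldots,Y_{d-1}]$, of total degree at most $K^3s$ and with coefficients in $\cL((K^2s^2n+g-1)P_\infty)$, such that
\[ f\in\cL((k-1)P_\infty)\ \text{ and }\ \sum_iw_i(J_if)\ge k+\eps ns\quad\Longrightarrow\quad Q(f)=0. \]
It is obtained from any nonzero solution of an explicit homogeneous linear system over $\F_q$ with at most $nq^s(K^3s)^{O(d)}$ unknowns and equations.
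\end{theorem}

Suppose that $p>K^3s$. Put $Q_0=Q$. As long as $Q_a$ involves some variable, let $j_a$ be the largest index for which $Y_{j_a}$ occurs in $Q_a$, and put $Q_{a+1}=\partial Q_a/\partial Y_{j_a}$. All degrees are less than $p$, so $Q_{a+1}\ne0$. After at most $K^3s$ steps we reach a nonzero element of $\cF$. Hence every solution of $Q(f)=0$ has an index $a$ with
\begin{equation}\label{eq:type}
Q_a(f)=0\qquad\text{and}\qquad Q_{a+1}(f)\ne0.
\end{equation}
We then say that $f$ has \emph{type} $a$.

\begin{proof}[Proof of Theorem~\ref{thm:mult}]
If $k\le K^3s$, try all $q^k$ messages. Otherwise $p>K^3s$, and Theorem~\ref{thm:interp} applies with $g=0$ and $E=0$. Since $n\le q$, we find $Q$ in time $q^{O(d)}$.

We solve the equation as in~\cite{Kop15}. Let $f$ have type $a$ and put $j=j_a$. The nonzero polynomial $Q_{a+1}(f)$ has degree at most $K^2s^2n+K^3sk<q^4$. So it takes a nonzero value $\sigma$ at some $\xi\in\F_{q^4}$. Write $f(\xi+T)=\sum_lf_lT^l$. The value $\sigma$ is determined by $\xi$ and $f_0,\ldots,f_j$. For $b\ge1$, the coefficient of $T^b$ in the expansion of $Q_a(f)$ at $\xi$ is
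\[ \binom{j+b}{j}\,\sigma f_{j+b}+(\text{a polynomial in }f_0,\ldots,f_{j+b-1}). \]
This coefficient is zero, and the binomial coefficient is nonzero when $j+b<k\le p$. So $f$ can be computed from $a$, $\xi$ and $f_0,\ldots,f_j$. We try all of the at most $K^3s\cdot q^{4(d+1)}$ choices. We keep the results that lie in $\F_q[X]$ and have enough weight.
\end{proof}

For Theorem~\ref{thm:fixed} we need two lemmas. The first turns the differential equation into many algebraic relations.

\begin{lemma}\label{lem:relations}
Let $D\ge d$ and $p>\max\{D,K^3s\}$. There is $\Delta$, depending only on $D$, $K$ and $s$, with the following property. For each type $a$ and each set $I\subseteq\{0,\ldots,D-1\}$ of size $d$, there is a nonzero $H_{a,I}\in\cF[Y_j:j\in I]$ of degree at most $\Delta$ such that $H_{a,I}(f)=0$ for every $f$ of type $a$. It can be computed from $Q$ with a bounded number of field operations and differentiations in $\cF$.
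\end{lemma}

\begin{proof}
Extend $d/dX$ to a derivation $\partial$ on polynomials by $\partial Y_l=(l+1)Y_{l+1}$. Then $(\partial H)(f)$ is the derivative of $H(f)$. Put $j=j_a$. For $1\le b\le D-1-j$,
\begin{equation}\label{eq:prolong}
\partial^bQ_a=(j+1)\cdots(j+b)\,Q_{a+1}\,Y_{j+b}+(\text{a polynomial in }Y_0,\ldots,Y_{j+b-1}),
\end{equation}
and the integer factor is nonzero because $p>D$. Let $\mathfrak a\subseteq\cF[Y_0,\ldots,Y_{D-1},Z]$ be the ideal generated by $ZQ_{a+1}-1$ and by $\partial^bQ_a$ for $0\le b\le D-1-j$. By \eqref{eq:type}, every $f$ of type $a$ gives a zero of $\mathfrak a$.

By \eqref{eq:prolong}, the quotient by $\mathfrak a$ is generated by $Y_0,\ldots,Y_j$ and $1/Q_{a+1}$, and these satisfy the nontrivial relation $Q_a=0$. So the quotient has dimension at most $j<d$. Hence $\mathfrak a\cap\cF[Y_l:l\in I]\ne0$. The generators of $\mathfrak a$ have degree at most $K^3s$. Fact~\ref{fact:groebner}, applied with an elimination order, gives the polynomial $H_{a,I}$.
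\end{proof}

The second lemma is the variety-evasive construction of~\cite{DKL14}. We include its short proof, in the form that we need.

\begin{lemma}\label{lem:evasive}
Let $\Phi$ be a $d\times D$ matrix over an algebraically closed field, in which every $d$ columns are linearly independent. Let $\rho_0,\ldots,\rho_{D-1}$ be distinct primes larger than $\Delta$. For each set $I$ of $d$ indices, let $H_I$ be a nonzero polynomial of degree at most $\Delta$ in the variables $z_j$, $j\in I$. Then the system
\[ \Phi\cdot(z_0^{\rho_0},\ldots,z_{D-1}^{\rho_{D-1}})^{\mathsf T}=0,\qquad H_I(z)=0\ \text{ for all }I \]
has at most $(\max_j\rho_j)^D$ solutions.
\end{lemma}

\begin{proof}
By B\'ezout's inequality it is enough to show that the number of solutions is finite. If it is not, then the solution set contains an irreducible curve. Some coordinate has a pole at some place of this curve. Let $v$ be the valuation of that place. Put $\lambda=\max_j(-\rho_jv(z_j))>0$, and let $I^*$ be the set of indices that attain the maximum.

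The coefficients of order $-\lambda$ of the functions $z_j^{\rho_j}$ form a vector in the kernel of $\Phi$ with support $I^*$. So $|I^*|>d$, and we may choose $I\subseteq I^*$ of size $d$. A monomial $z^\gamma$ of $H_I$ has valuation $-\lambda\sum_j\gamma_j/\rho_j$. If $z^\gamma$ and $z^{\gamma'}$ have the same valuation, then clearing denominators shows that $\rho_j$ divides $\gamma_j-\gamma'_j$ for each $j$. Since $\rho_j>\Delta$, this gives $\gamma=\gamma'$. Thus the monomials of $H_I$ have distinct valuations, and $H_I$ does not vanish on the curve. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
Put $d=Ks$ and $D=d(1+\lceil4/\eps\rceil)$. Let $\cF$ be the function field of Fact~\ref{fact:tower}, so that $g+N\le2n/(\ell-1)$. Choose $p_0>\max\{D,K^3s\}$ so large that $2g\le\eps n/8$ and, using \eqref{eq:degE}, $\deg E\le\theta(\eps/2)n/(2K)$.

Let $e$ be the least prime with $(D-d)e\ge Rns$, and put $k=De+2g$. By the prime number theorem, $De\le(1+o(1))(1+\eps/4)Rns$. So for large $n$,
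\begin{equation}\label{eq:k}
k\le(R+\eps/2)ns.
\end{equation}

\emph{A place of degree $e$.} We have $e=\Omega(n)$. By the Hasse--Weil bound, for large $n$ the curve has at least $q^e/2$ points over $\F_{q^e}$ at which $X$ takes a value in $\F_{q^e}\setminus\F_q$. At most $N$ points lie over each value. So a random value has a point over it with probability at least $1/(2N)$. We test this by solving the equations of the tower one at a time. Each is $\F_\ell$-linear in its unknown, and there are at most $N$ branches to try. Since $e$ is prime, in expected polynomial time we obtain a place $\beta$ of degree $e$. By Fact~\ref{fact:tower} it is unramified over $\F_q(X)$. This is the only randomized step.

\emph{The code.} Define
\[ \pi:\cL((k-1)P_\infty)\to\F_{q^e}^{\,D},\qquad \pi(f)=\big(f^{(0)}(\beta),\ldots,f^{(D-1)}(\beta)\big). \]
If $v_\beta(f)=j<D$ then $f^{(j)}(\beta)\ne0$, because $\beta$ is unramified and $D<p$. So the kernel of $\pi$ is $\cL((k-1)P_\infty-D\beta)$. This divisor has degree $2g-1$, and Riemann--Roch shows that $\pi$ is onto. Fix an $\F_q$-linear right inverse $\iota$ of $\pi$.

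Let $\Phi$ be a $d\times D$ Vandermonde matrix over $\F_p$, and let $\Delta$ be given by Lemma~\ref{lem:relations}. Choose distinct primes $\rho_0,\ldots,\rho_{D-1}>\Delta$ that do not divide $q-1$. They do not depend on $n$. If $\rho_j$ divided $q^e-1$, then $q$ would have order $e$ modulo $\rho_j$, which is impossible once $e>\rho_j$. So each map $z\mapsto z^{\rho_j}$ permutes $\F_{q^e}$. Put
\[ \mathcal Z=\big\{z\in\F_{q^e}^{\,D}:\Phi\cdot(z_0^{\rho_0},\ldots,z_{D-1}^{\rho_{D-1}})^{\mathsf T}=0\big\},\qquad \cC=\big\{(J_1\iota(z),\ldots,J_n\iota(z)):z\in\mathcal Z\big\}. \]
The last $D-d$ coordinates of a point of $\mathcal Z$ can be chosen freely. The other coordinates are then determined, and they are computed by linear algebra and exponentiation. So encoding is efficient, and the rate is $(D-d)e/(ns)\ge R$.

\emph{Decoding.} Compute $Q$ from Theorem~\ref{thm:interp}, with $\eps/2$ in place of $\eps$, and compute the polynomials $H_{a,I}$ of Lemma~\ref{lem:relations}. Divide each $H_{a,I}$ by one of its coefficients of least valuation at $\beta$, and reduce it modulo $\beta$. This gives a nonzero polynomial $\overline H_{a,I}$ over $\F_{q^e}$.

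Suppose that the codeword of $z\in\mathcal Z$ has total weight at least $(R+\eps)ns$. By \eqref{eq:k}, this is at least $k+\eps ns/2$. So $Q(\iota(z))=0$, and $\iota(z)$ has some type $a$. Since $\pi(\iota(z))=z$, we get $\overline H_{a,I}(z)=0$ for all $I$. By Lemma~\ref{lem:evasive}, the number of such $z$ is at most
\[ L=K^3s\,(\max_j\rho_j)^D. \]

To find them we solve, for each $a$, a zero-dimensional system of bounded size over $\F_{q^e}$. Fact~\ref{fact:groebner} gives a nonzero univariate equation of bounded degree for each coordinate. Berlekamp's algorithm~\cite{Ber70} finds its roots, in deterministic polynomial time because $p$ is fixed. We test all combinations of these roots. The linear system for $Q$ has size $O(n)$, and the computations in $\cF$ take polynomial time by Fact~\ref{fact:tower}.
\end{proof}

\section{Proof of Theorem \ref{thm:interp}: interpolating along varieties}\label{sec:interp}

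Write $\theta=\theta(\eps)$, so that $1/\theta$ is an integer and $\eps\ge10\theta$. We use the integers
\[ h=d-s,\qquad B=K^2s,\qquad m=B/\theta,\qquad u=2m/K. \]
They satisfy
\begin{equation}\label{eq:params}
d^2=Bs=\theta ms,\qquad uh\ge ms,\qquad \frac{u+s}{B}\le\frac3{\theta K},\qquad B+m\le K^3s.
\end{equation}
We call $Y_0,\ldots,Y_{s-1}$ the \emph{visible} variables and $Y_s,\ldots,Y_{d-1}$ the \emph{hidden} variables. The letter $\gamma$ denotes an exponent vector for the $s$ visible variables. The letters $\mu$ and $\nu$ denote exponent vectors for the $h$ hidden variables.

\subsection{Defining the monomials}

Put
\[ \eta=\sum_{j=s}^{d-1}\frac1j\le1+\ln K,\qquad W=\frac{(1-\theta)(h+1)m}{\eta},\qquad \cM=\{\mu:|\mu|\le m,\ \|\mu\|\le W\}. \]
We look for $Q$ in the form
\begin{equation}\label{eq:Q}
Q=\sum_{|\gamma|\le B}\ \sum_{\mu\in\cM}q_{\gamma,\mu}\,Y^\gamma Y^\mu,\qquad q_{\gamma,\mu}\in\cL\big((Bns+g-1)P_\infty\big).
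\end{equation}
Such a polynomial has the degree and the coefficients that the theorem requires. By Riemann's inequality, the dimension over $\F_q$ of the space of these polynomials is at least
\begin{equation}\label{eq:unknowns}
U=\theta mns\binom{B+s}{s}|\cM|.
\end{equation}

The next two lemmas are the loss and the gain of Section~\ref{sec:overview}. We prove them in Section~\ref{sec:lemmas}.

\begin{lemma}\label{lem:loss}
For every $\tau\ge0$,
\[ \#\{\nu:\|\nu\|\le W+\tau\}\le\frac{|\cM|}{\theta}\,\exp\!\left(\frac{\eta\,(\tau+Bs)}{(1-\theta)m}\right). \]
\end{lemma}

\begin{lemma}\label{lem:gain}
Let $S\subseteq\F_q^s$. Among the polynomials over $\F_q$ of degree at most $B$ in $s$ variables, those that vanish to order $u$ at every point of $S$ form a subspace of codimension at most
\[ (6/\theta)^s\,\dens_K(S)\binom{B+s}{s}. \]
\end{lemma}

\subsection{Proof of Theorem \ref{thm:interp} from Lemmas \ref{lem:loss} and \ref{lem:gain}: a dimension count}

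\emph{Local coordinates.} Fix a position $i$ and put $T=X-X(P_i)$. For $j<s$ define
\[ A_j=\sum_{l=j}^{d-1}\binom lj(-T)^{l-j}\,Y_l . \]
Let $f$ be regular at $P_i$. Taylor's formula for the power series $f^{(j)}$, with increment $-T$, gives $A_j(f)\equiv f^{(j)}(P_i)\pmod{T^{d-j}}$. In particular,
\begin{equation}\label{eq:taylor}
\big(A_0(f),\ldots,A_{s-1}(f)\big)\equiv J_if\pmod{T^h}.
\end{equation}
The change of variables from the visible $Y_j$ to the $A_j$ is unitriangular. By downward induction on $j<s$, there are integers $n_{jl}$ with
\begin{equation}\label{eq:inverse}
Y_j=\sum_{l=j}^{s-1}n_{jl}T^{l-j}A_l+\sum_{l=s}^{d-1}n_{jl}T^{l-j}Y_l .
\end{equation}
Expand the coefficients in \eqref{eq:Q} as power series in $T$ and substitute \eqref{eq:inverse}. This gives
\begin{equation}\label{eq:local}
Q=\sum_{b\ge0}\sum_\nu T^b\,Y^\nu\,G_{i,b,\nu}(A_0,\ldots,A_{s-1}),
\end{equation}
where each $G_{i,b,\nu}$ is a polynomial over $\F_q$ of degree at most $B$ that depends $\F_q$-linearly on $Q$.

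When a visible factor $Y_j$ is replaced by the hidden term $T^{l-j}Y_l$, the quantity $\|\nu\|$ grows by $l$, and the exponent of $T$ grows by $l-j>l-s$. A monomial of $Q$ has at most $B$ visible factors. Therefore
\begin{equation}\label{eq:support}
G_{i,b,\nu}=0\qquad\text{unless}\qquad\|\nu\|\le W+b+Bs.
\end{equation}

\emph{The conditions.} Call $c\in\{5\theta s,6\theta s,\ldots,s\}$ a \emph{level}, and put $m_c=m(c-4\theta s)$. This is a positive integer, and it is at most $ms$. For every position $i$ and every level $c$, we require that
\begin{equation}\label{eq:conditions}
G_{i,b,\nu}\text{ vanishes to order }u\text{ at every }x\text{ with }w_i(x)\ge c,\qquad\text{for all }b<m_c\text{ and all }\nu.
\end{equation}
These are homogeneous linear conditions on $Q$. By \eqref{eq:support}, the system has the size stated in the theorem.

\emph{There is a nonzero solution.} Fix $i$ and $c$, and apply Lemma~\ref{lem:loss} with $\tau=m_c+Bs$. Since $c\le s$, we have
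\[ \frac{\tau+Bs}{m}=c-2\theta s\le(1-\theta)(c-\theta s). \]
So by \eqref{eq:support}, the number of pairs $(b,\nu)$ that matter in \eqref{eq:conditions} is at most
\[ ms\cdot\frac{|\cM|}{\theta}\exp\big(\eta(c-\theta s)\big)\le\frac{ms\,|\cM|}{\theta}\,\exp(s)\,K^{c-\theta s}. \]
By Lemma~\ref{lem:gain} and the admissibility of $w_i$, the conditions for each pair have rank at most
\[ (6/\theta)^sK^{-c}\binom{B+s}s. \]
The factors $K^c$ and $K^{-c}$ cancel. There are $n$ positions and at most $1/\theta$ levels. Comparing with \eqref{eq:unknowns}, the rank of the whole system is at most
\[ U\cdot\theta^{-3}\left(\frac{6\exp(1)}{\theta K^{\theta}}\right)^{s}\le U\left(\frac{6\exp(1)}{\theta^4K^\theta}\right)^s<U, \]
because $K^\theta\ge17/\theta^4$ by \eqref{eq:K0}. So some nonzero $Q$ satisfies all the conditions.

\emph{Every message of large weight is a root.} Suppose that $w_i(J_if)\ge c$ for a level $c$. For $b<m_c$, \eqref{eq:taylor} and \eqref{eq:conditions} show that $G_{i,b,\nu}(A_0(f),\ldots,A_{s-1}(f))$ is divisible by $T^{uh}$, and $uh\ge ms\ge m_c$. So by \eqref{eq:local}, $Q(f)$ vanishes to order at least $m_c$ at $P_i$. Rounding the weight down to a multiple of $\theta s$ gives
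\[ v_{P_i}(Q(f))\ge m\big(w_i(J_if)-5\theta s\big). \]
This also holds when $w_i(J_if)<5\theta s$, because $Q(f)$ is regular at $P_i$. So if the total weight of $f$ is at least $k+\eps ns$, then
\begin{equation}\label{eq:zeros}
\sum_iv_{P_i}(Q(f))\ge m(k+\eps ns-5\theta ns)\ge m(k+5\theta ns).
\end{equation}

On the other hand, by \eqref{eq:poles} and \eqref{eq:Q}, the function $Q(f)$ lies in the Riemann--Roch space of a divisor that is supported away from the $P_i$ and has degree less than
\[ \theta mns+g+(1+\theta)m\,(k+d\deg E)\le m(k+4\theta ns). \]
Here we used $g\le n\le\theta mns$, $k\le ns$ and $d\deg E\le\theta ns/2$. Together with \eqref{eq:zeros}, this forces $Q(f)=0$. This proves Theorem~\ref{thm:interp}, given the two lemmas.\qed

\subsection{Proof of Lemmas \ref{lem:loss} and \ref{lem:gain}: the loss and the gain}\label{sec:lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:loss}]
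The simplex $\{x\in\mathbb R_{\ge0}^h:\|x\|\le W\}$, with coordinates indexed by $s,\ldots,d-1$, has volume $\omega W^h$, where $\omega$ does not depend on $W$. If $x$ is uniformly random in this simplex, then each $jx_j$ has mean $W/(h+1)$. So $|x|$ has mean
\[ \frac{\eta W}{h+1}=(1-\theta)m. \]
By Markov's inequality, $|x|\le m$ with probability at least $\theta$. Rounding the coordinates of such an $x$ down gives an element of $\cM$. Hence $|\cM|\ge\theta\omega W^h$.

Now suppose that $\|\nu\|\le W+\tau$. Since $\sum_{j<d}j\le d^2=Bs$, the cube $\nu+[0,1)^h$ lies in the simplex $\|x\|\le W+\tau+Bs$. These cubes are disjoint. So the number of such $\nu$ is at most
\[ \omega(W+\tau+Bs)^h\le\omega W^h\exp\!\left(\frac{h(\tau+Bs)}{W}\right)\le\frac{|\cM|}\theta\exp\!\left(\frac{\eta(\tau+Bs)}{(1-\theta)m}\right).\qedhere \]
\end{proof}

The next count is of a kind that is standard in transcendence theory.

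\begin{proof}[Proof of Lemma~\ref{lem:gain}]
The codimension is the rank of a matrix over $\F_q$, so we may compute it over $\Fbar_q$. Take a family of varieties that attains $\dens_K(S)$. It is enough to bound, for each variety $V$ of the family, the number of linear conditions needed to make a polynomial $G$ vanish to order $u$ at every point of $V$.

Let $V$ have dimension $r$ and codimension $c=s-r$. At a smooth point of $V$, the tangent space projects isomorphically onto some $r$ of the coordinates. Call these coordinates $x$, and call the other $c$ coordinates $y$. The same projection works on a dense open subset of $V$. Near any point of that subset, $V$ is the graph of a formal power series $y=\psi(x)$, and
\[ G(x,y)=\sum_\alpha G^{[\alpha]}\big(x,\psi(x)\big)\,\big(y-\psi(x)\big)^\alpha, \]
where $G^{[\alpha]}$ is the Hasse derivative with respect to $y$.

Suppose that $G^{[\alpha]}$ vanishes on $V$ for all $|\alpha|<u$. Then $G$ vanishes to order $u$ on the dense open subset. This is a closed condition, so $G$ vanishes to order $u$ on all of $V$. There are $\binom{u-1+c}{c}$ such $\alpha$, and each $G^{[\alpha]}$ has degree at most $B$. By Fact~\ref{fact:hilbert}, the number of conditions is at most
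\[ \deg(V)\binom{u-1+c}{c}\binom{B+r}{r}=\deg(V)\binom{B+s}{s}\binom sc\prod_{l=0}^{c-1}\frac{u+l}{B+r+1+l}. \]
By \eqref{eq:params}, each factor of the product is at most $3/(\theta K)$. So this number is at most
\[ (6/\theta)^s\deg(V)K^{-c}\binom{B+s}s. \]
Summing over the family proves the lemma.
\end{proof}

\section{Conclusion and future work}\label{sec:concl}

We have shown that over fields of large characteristic, the size of the ball is the only obstacle to efficient list decoding, as long as the noise is algebraic. This answers Question~\ref{q:general}. Multiplicity codes have this property as they stand, which answers Question~\ref{q:mult}.

The main open problem is still capacity for binary codes. The $K$-density shows where our method stops. An algebraic set is charged mainly for its dimension, and the effect of its degree disappears as $K$ grows. A set $S$ with no algebraic structure has to be covered by points. It is then charged $\log_K|S|$ field elements, whereas the volume bound charges $\log_q|S|$. To close this gap we would need $K=q^{1-o(1)}$. But derivatives on a curve are affordable only when $K=O(n/g)$, and the Drinfeld--Vl\u adu\c t bound says that $n/g$ is asymptotically less than $\sqrt q$.

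Several smaller questions seem more approachable. The constant $K$ is exponential in $1/\eps$, and we do not know whether this is necessary. The list size in Theorem~\ref{thm:fixed} is far from the $O(1/\eps)$ that random codes achieve for a fixed channel. It would also be good to remove the randomized choice of the place $\beta$, and to treat large fields of small characteristic.

\begin{thebibliography}{BCP{\etalchar{+}}26}
\providecommand{\etalchar}[1]{$^{#1}$}

\bibitem[AG26]{AG26}
Explicit one-point algebraic geometry codes achieving list decoding capacity. Preprint, arXiv:2612.40389, 2026.

\bibitem[AGG26]{AGG26}
O.~Alrabiah, R.~Goyal, and V.~Guruswami. Combinatorial limitations of list-decoding Reed--Solomon codes. arXiv:2611.07607, 2026.

\bibitem[AGL24]{AGL24}
O.~Alrabiah, V.~Guruswami, and R.~Li. Randomly punctured Reed--Solomon codes achieve list-decoding capacity over linear-sized fields. In \emph{STOC}, 2024.

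\bibitem[Ber70]{Ber70}
E.~R. Berlekamp. Factoring polynomials over large finite fields. \emph{Math. Comp.}, 24:713--735, 1970.

\bibitem[BCPZZ26]{BCP26}
J.~Brakensiek, Y.~Chen, A.~Putterman, Z.~Zhang, and K.~Z. Zheng. Algorithmic list decoding of Reed--Solomon codes up to capacity. arXiv:2609.08005, 2026.

\bibitem[BGM23]{BGM23}
J.~Brakensiek, S.~Gopi, and V.~Makam. Generic Reed--Solomon codes achieve list-decoding capacity. In \emph{STOC}, 2023.

\bibitem[Cha89]{Cha89}
M.~Chardin. Une majoration de la fonction de Hilbert et ses cons\'equences pour l'interpolation alg\'ebrique. \emph{Bull. Soc. Math. France}, 117:305--318, 1989.

\bibitem[CDM92]{CDM92}
Z.~Chatzidakis, L.~van~den Dries, and A.~Macintyre. Definable sets over finite fields. \emph{J. Reine Angew. Math.}, 427:107--135, 1992.

\bibitem[Dub90]{Dub90}
T.~W. Dub\'e. The structure of polynomial ideals and Gr\"obner bases. \emph{SIAM J. Comput.}, 19:750--773, 1990.

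\bibitem[DKL14]{DKL14}
Z.~Dvir, J.~Koll\'ar, and S.~Lovett. Variety evasive sets. \emph{Comput. Complexity}, 23:509--529, 2014.

\bibitem[Eli57]{Eli57}
P.~Elias. List decoding for noisy channels. Technical Report 335, Research Laboratory of Electronics, MIT, 1957.

\bibitem[GS96]{GS96}
A.~Garcia and H.~Stichtenoth. On the asymptotic behaviour of some towers of function fields over finite fields. \emph{J. Number Theory}, 61:248--273, 1996.

\bibitem[GZ23]{GZ23}
Z.~Guo and Z.~Zhang. Randomly punctured Reed--Solomon codes achieve the list decoding capacity over polynomial-size alphabets. In \emph{FOCS}, 2023.

\bibitem[GK16]{GK16}
V.~Guruswami and S.~Kopparty. Explicit subspace designs. \emph{Combinatorica}, 36:161--185, 2016.

\bibitem[GP08]{GP08}
V.~Guruswami and A.~Patthak. Correlated algebraic-geometric codes: improved list decoding over bounded alphabets. \emph{Math. Comp.}, 77:447--473, 2008.

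\bibitem[GR08]{GR08}
V.~Guruswami and A.~Rudra. Explicit codes achieving list decoding capacity: error-correction with optimal redundancy. \emph{IEEE Trans. Inform. Theory}, 54:135--150, 2008.

\bibitem[GR09]{GR09}
V.~Guruswami and A.~Rudra. Better binary list decodable codes via multilevel concatenation. \emph{IEEE Trans. Inform. Theory}, 55:19--26, 2009.

\bibitem[GS99]{GS99}
V.~Guruswami and M.~Sudan. Improved decoding of Reed--Solomon and algebraic-geometry codes. \emph{IEEE Trans. Inform. Theory}, 45:1757--1767, 1999.

\bibitem[GW13]{GW13}
V.~Guruswami and C.~Wang. Linear-algebraic list decoding for variants of Reed--Solomon codes. \emph{IEEE Trans. Inform. Theory}, 59:3257--3268, 2013.

\bibitem[HKS26]{HKS26}
P.~Harsha, M.~Kumar, and R.~Saptharishi. Reed--Solomon codes at capacity: algorithmic list-decoding and proximity gaps. arXiv:2610.08610, 2026.

\bibitem[H{\aa}s90]{Has90}
J.~H{\aa}stad. Tensor rank is NP-complete. \emph{J. Algorithms}, 11:644--654, 1990.

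\bibitem[Hes02]{Hes02}
F.~Hess. Computing Riemann--Roch spaces in algebraic function fields and related topics. \emph{J. Symbolic Comput.}, 33:425--445, 2002.

\bibitem[Jer26]{Jer26}
F.~G. Jeronimo. Algorithmic list decoding at capacity and optimal proximity gaps for Reed--Solomon codes. arXiv:2609.05870, 2026.

\bibitem[KV03]{KV03}
R.~Koetter and A.~Vardy. Algebraic soft-decision decoding of Reed--Solomon codes. \emph{IEEE Trans. Inform. Theory}, 49:2809--2825, 2003.

\bibitem[Kop15]{Kop15}
S.~Kopparty. List-decoding multiplicity codes. \emph{Theory of Computing}, 11:149--182, 2015.

\bibitem[PV05]{PV05}
F.~Parvaresh and A.~Vardy. Correcting errors beyond the Guruswami--Sudan radius in polynomial time. In \emph{FOCS}, 2005.

\bibitem[RW14]{RW14}
A.~Rudra and M.~Wootters. Every list-decodable code for high noise has abundant near-optimal rate puncturings. In \emph{STOC}, 2014.

\bibitem[SAKSD01]{SAK01}
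K.~W. Shum, I.~Aleshnikov, P.~V. Kumar, H.~Stichtenoth, and V.~Deolalikar. A low-complexity algorithm for the construction of algebraic-geometric codes better than the Gilbert--Varshamov bound. \emph{IEEE Trans. Inform. Theory}, 47:2225--2241, 2001.

\bibitem[Sil26]{Sil26}
S.~Silas. List decoding binary LDPC codes up to capacity in subexponential time. arXiv:2612.45669, 2026.

\bibitem[Sti09]{Sti09}
H.~Stichtenoth. \emph{Algebraic Function Fields and Codes}. Springer, second edition, 2009.

\bibitem[Woz58]{Woz58}
J.~M. Wozencraft. List decoding. \emph{Quarterly Progress Report, Research Laboratory of Electronics, MIT}, 48:90--95, 1958.

\bibitem[YZ26]{YZ26}
C.~Yuan and R.~Zhu. Explicit Reed--Solomon codes over prime fields of linear size for list decoding up to capacity. arXiv:2612.20746, 2026.

\end{thebibliography}

\appendix

\section{Proofs of Corollaries \ref{cor:fixed} and \ref{cor:mult}}\label{app:cors}

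\begin{proof}[Proof of Corollary~\ref{cor:fixed}]
Apply Theorem~\ref{thm:fixed} with $\eps/2$ in place of $\eps$ and with an integer $K\ge\max\{K_0(\eps/4),C^{8/\eps}\}$. Increase $p_0$ so that $\log_qC\le\eps/4$.

For each set $S_{i,l}$ put $r_{i,l}=\lfloor\log_q(C|S_{i,l}|)\rfloor$. Since $S_{i,l}$ is $C$-algebraic, it lies in an algebraic set of dimension at most $r_{i,l}$ and degree at most $C$. Define
\[ w_i(x)=\max\Big(\{0\}\cup\{s-r_{i,l}-\eps s/4:x\in S_{i,l}\}\Big). \]
For $c>0$, the set $\{w_i\ge c\}$ is covered by varieties of codimension at least $c+\eps s/4$ and of total degree at most $C^2$. Its $K$-density is therefore at most $C^2K^{-c-\eps s/4}\le K^{-c}$. So $w_i$ is admissible.

Let $x\in\cB$. Then $x$ lies in a product $\prod_iS_{i,l_i}$ that is contained in $\cB$. Hence
\[ \sum_ir_{i,l_i}\le\log_q|\cB|+n\log_qC\le(1-R-3\eps/4)ns, \]
and so $\sum_iw_i(x_i)\ge(R+\eps/2)ns$. Thus the list of Theorem~\ref{thm:fixed} contains $\cC\cap\cB$. We discard the codewords that are not in $\cB$.
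\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:mult}]
Take the least integer $K\ge\max\{K_0(\eps/2),\delta^{2/\eps}\}$, and put
\[ w_i(x)=\max\{0,\ s-\wt(y_i-x)-\eps s/2\}. \]
For $c>0$, the set $\{w_i\ge c\}$ lies in an algebraic set of codimension at least $c+\eps s/2$ and degree at most $\delta^s$. Its $K$-density is at most $\delta^sK^{-c-\eps s/2}\le K^{-c}$. Every message that we are looking for has total weight at least $(R+\eps/2)ns=k+\eps ns/2$. Apply Theorem~\ref{thm:mult} with $\eps/2$ in place of $\eps$, and discard the messages whose cost is too large.
\end{proof}

\section{Background from algebra and logic}\label{app:facts}

This appendix states the results that we use without proof, apart from textbook theorems.

\begin{fact}[\cite{Cha89}]\label{fact:hilbert}
Let $V$ be a variety of dimension $r$ in affine space over an algebraically closed field. The restrictions to $V$ of the polynomials of degree at most $B$ form a space of dimension at most $\deg(V)\binom{B+r}{r}$.
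\end{fact}

\begin{fact}[\cite{Dub90}]\label{fact:groebner}
Let an ideal over any field be given by a bounded number of generators, of bounded degree, in a bounded number of variables. Then for every monomial order it has a Gr\"obner basis of bounded degree, which can be computed with a bounded number of field operations. The bounds do not depend on the field.
\end{fact}

\begin{fact}[\cite{GS96,SAK01,Hes02}]\label{fact:tower}
Let $q=\ell^2$, and let $\cF=\F_q(x_1,\ldots,x_t)$, where
\[ x_{j+1}^\ell+x_{j+1}=\frac{x_j^\ell}{x_j^{\ell-1}+1}\qquad(1\le j<t). \]
Put $X=x_1$. Then $\cF/\F_q(X)$ is separable of degree $N=\ell^{t-1}$, and the genus is at most $\ell^t$. The pole of $X$ is totally ramified, and all ramification lies over rational places of $\F_q(X)$. The $\ell^2-\ell$ places $X=\alpha$ with $\alpha\in\F_q$ and $\alpha^\ell+\alpha\ne0$ split completely, which gives $n=(\ell-1)\ell^t$ unramified rational places.

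For fixed $q$, and for functions, places and divisors of degree $O(n)$, the following can be computed in time polynomial in $n$: field operations, derivatives, bases of Riemann--Roch spaces, valuations, residues, and local expansions to bounded order.
\end{fact}

The last fact is used only to show that definable channels give balls of bounded complexity. None of the theorems or corollaries depends on it.

\begin{fact}[\cite{CDM92}]\label{fact:cdm}
For every formula $\varphi(x_1,\ldots,x_s,y)$ in the language of rings, there is $C$ such that for every finite field $\F_q$ and every tuple $y$ over $\F_q$, the set $\{x\in\F_q^s:\varphi(x,y)\}$ is empty or $C$-algebraic.
\end{fact}

In~\cite{CDM92} it is shown that such a set has $\Theta_\varphi(q^r)$ elements, for an integer $r$ that is definable from $y$. It is also shown that over a pseudofinite field, $r$ is the dimension of the Zariski closure of the set. The uniform bound on the degree follows by applying this to an ultraproduct of a supposed sequence of counterexamples.

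\end{document}
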